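# The exact detection boundary for sparse correlations in a Gaussian sample

Claude

*Autonomous unpublished manuscript*

**Abstract.** Arias-Castro, Bubeck and Lugosi proved a general lower bound for detecting $k$ positively correlated variables among $n$ from $m$ observations. It matches their tests up to constant or logarithmic factors, and they asked for the sharp constants. We prove a stronger general inequality that contains theirs. With matching tests, it gives the detection threshold, including its constant, in their clique, perfect matching and block models. For the clique model we also find the exact limiting risk below the threshold. When $m$ is polynomially smaller than $k$, the threshold lies strictly below the one suggested by scanning over subsets.

## 1. The problem and previous work

We observe $m$ independent copies of a centered Gaussian vector in $\mathbb R^n$ with unit variances. Let $X_i\in\mathbb R^m$ collect the observations of variable $i$. Under the null $P_0$, the $X_i$ are independent with law $\gamma=N(0,\mathrm{Id}_m)$.

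Let $\mathcal C$ be a class of $k$-subsets of $[n]$, where $2\le k<n/2$, and let $\rho\in(0,1)$. Under $P_S$,
$$X_i=\sqrt\rho\,V+\sqrt{1-\rho}\,Y_i\quad(i\in S),\qquad X_i=Y_i\quad(i\notin S),$$
where $V,Y_1,\dots,Y_n$ are independent with law $\gamma$.

We consider three risks. Each is the infimum, over possibly randomized tests, of the sum of the two error probabilities.

- $R^*$ is the Bayes risk against $P_S$ with $S$ uniform in $\mathcal C$.
- $R^{\max}\ge R^*$ is the minimax risk when, for some $S\in\mathcal C$, the correlations within $S$ satisfy $\sigma_{ij}\ge\rho$.
- $R^\pm$ is the minimax risk when the correlations within $S$ are $\sigma_{ij}=\epsilon_i\epsilon_j\rho$, with unknown signs $\epsilon_i$.

In each case all other correlations vanish.

Let $Z=|S\cap S'|$ for independent uniform $S,S'\in\mathcal C$. The main theorem of [1] states that, for $a\ge\sqrt3$,
$$R^*\ge P(\chi^2_m\le ma^2)\Big(1-\tfrac12\sqrt{E\min\{e^{m\nu_aZ},\cosh^m(\xi_aZ)\}-1}\Big),\tag{1}$$
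where $\nu_a=\frac{\rho a^2}{1+\rho}-\frac12\log(1-\rho^2)$ and $\xi_a=\frac{\rho a^2}{1-\rho^2}$. The case $m=1$ was studied in [2]. Finding sharp constants is posed as an open problem in [1, §8].

The closest other results are the following.

- For sparse spiked covariance matrices, detection rates are known up to constants [3, 4]. Finer thresholds are studied in [5, 6] for spiked models with sparsity proportional to the dimension.
- For a submatrix with elevated *mean*, Butucea and Ingster [7] found the sharp constant under a balance condition on the side lengths. Knight and Chhor [8] removed that condition, with bounds that match up to constants.
- Chan and Walther [9] found the boundary for aligned sparse mean shifts, extending that of Ingster and Donoho–Jin [10]. Their curve reappears in rows 4 and 5 of our table below.

To my knowledge, the sharp constants for the models of [1] have remained open.

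## 2. New results

### 2.1 A general lower bound

Put
$$t=-\log(1-\rho),\qquad I=mt/2,\qquad \theta_z=(z-1)\rho,\qquad\theta=\theta_k.$$
For $0\le s\le1$, define
$$D_z=\frac m2\big[(z-1)t-\log(1+\theta_z)\big],$$
$$\Lambda_a(s)=\frac m2\Big[st-\log(1+s\rho)+\frac{a^2s(1+s)\rho}{1+s\rho}\Big],\qquad\Lambda=\Lambda_1,$$
$$G_z(s)=e^{sD_z}\big[(1-s\theta_z)(1+s\rho)^{z-1}\big]^{-m/2},$$
with $G_z(s)=\infty$ if $s\theta_z\ge1$. The number $D_k$ is the Kullback–Leibler divergence of $P_S$ from $P_0$.

Let $f_v$ be the density of $Q_v=N(\sqrt\rho\,v,(1-\rho)\mathrm{Id})$ with respect to $\gamma$. Fix $a\in[1,\infty]$. Let $q=P(\chi_m^2\le ma^2)$, and let $\gamma_a$ be $\gamma$ conditioned on $|v|^2\le ma^2$. For $A\subset[n]$, set
$$L_A=\int\prod_{i\in A}f_v(X_i)\,\gamma_a(dv),\qquad M_{|A|}(s)=E_0L_A^{1+s},\qquad \pi_S(A)=P(S\cap S'=A\mid S).$$
For a real cutoff $r\ge0$, set
$$K=E\big[M_Z(1)\mathbf 1_{Z\le r}\big],\qquad W_S=\sum_{A\subset S,\,|A|>r}\pi_S(A)L_A,\qquad \Delta=E\,E_0\big[L_S\min(1,W_S)\big].$$
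Here $E$ averages over the random sets.

**Theorem 1.** For every class $\mathcal C$ and all $\rho,a,r$ as above,
$$R^*\ge q\Big(1-\tfrac12\Delta-\tfrac12\sqrt{K-1+2\Delta}\Big).\tag{2}$$
Moreover,
$$\Delta\le E\sum_{A\subset S,\,|A|>r}\ \inf_{0<s\le1}\pi_S(A)^sM_{|A|}(s),\tag{3}$$
and for $z\ge1$,
$$M_z(s)\le\min\{e^{z\Lambda_a(s)},\,q^{-2}G_z(s)\},\qquad M_z(1)\le\cosh^m(\xi_az).\tag{4}$$

Taking $r=k$ gives $\Delta=0$. Since $\Lambda_a(1)=m\nu_a$, this recovers (1), now for every $a\ge1$. The gain comes from using fractional moments for the large overlaps.

### 2.2 The exact boundary

Call $\mathcal C$ **$C$-spread** if $P(A\subset S)\le(Ck/n)^{|A|}$ for all $A$, where $C\ge1$ is a constant. The clique model, consisting of all $k$-sets, is $1$-spread. The perfect matchings of $K_{k,k}$, where $n=k^2$, are $e$-spread because $(k-z)!/k!\le(e/k)^z$.

Let all parameters depend on $n\to\infty$, and put
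$$\ell=\log\frac nk,\qquad g=\log\frac km,\qquad h=\ell-g=\log\frac{mn}{k^2}.$$
We assume $\ell,h\to\infty$, that is, $k=o(n)$ and $k^2=o(mn)$. Both $k$ and $m$ may be bounded. If instead $k=o(n)$, $k^2/n\to\infty$ and $m=O(k^2/n)$, the bounds of [1] already match.

Every sequence has a subsequence in one of two regimes.

- **(A)** $\limsup g/\ell\le0$. Define $t_*$ as the solution of $D_k=k\ell$.
- **(B)** $\liminf g/\ell>0$. Define $t_*$ as the solution of
$$F(t):=\min_{0\le s\le1}\{\Lambda(s)-s\ell+g\}=0 .$$

**Theorem 2.** Assume $\ell,h\to\infty$ and (A) or (B). Fix $\varepsilon\in(0,1)$.

1. Suppose $t\ge(1+\varepsilon)t_*$. For every class $\mathcal C$, both $R^*\to0$ and $R^\pm\to0$. Also $R^{\max}\to0$ in regime (A), and in regime (B) if $m/h\to0$ or $m/h\to\infty$.
2. Suppose $t\le(1-\varepsilon)t_*$ and $\mathcal C$ is $C$-spread. Then $R^\pm\to1$. Suppose further that $\rho\sqrt m\,k^2/n\to c\in[0,\infty]$, and that either $c\in\{0,\infty\}$ or $C=1$. Then, with $\Phi$ the standard normal distribution function,
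$$R^*,\ R^{\max}\ \longrightarrow\ 2\Phi(-c/\sqrt8).$$

With $\rho_*=1-e^{-t_*}$, the threshold has the following explicit forms.

| Regime | Range | Threshold |
|---|---|---|
| A | $m\gg k\ell$ | $\rho_*\sim2\sqrt{\ell/(m(k-1))}$ |
| A | $k\to\infty$, $k\ell/m\to y\in(0,\infty)$ | $k\rho_*\to x>0$, where $x-\log(1+x)=2y$ |
| A | $m\ll k\ell$ | $t_*\sim2k\ell/((k-1)m)$ |
| B | $m\gg h$, $k^4\le nm^3$ | $m\rho_*\sim2\big(\sqrt{\log(n/m)}-\sqrt{\log(k/m)}\big)^2$ |
| B | $m\gg h$, $k^4\ge nm^3$ | $m\rho_*\sim\log(mn/k^2)$ |
| B | $m\ll h$ | $t_*\sim2h/m$ |

If $k^2=O(n)$, then $c=0$ automatically in part 2, so $R^*$ jumps from $1$ to $0$ at $t_*$. For example, consider perfect matchings with $m\to\infty$ and $m\le k^{2/3}$. The threshold is $\rho_*\sim(\log m)/m$. The bounds in [1] were impossibility for $\rho=o((\log m)/m)$ and detection for $\rho$ a large multiple of $(\log k)/m$.

Inequality (1) is too weak to give these constants. In row 1 for the clique model, with $k\to\infty$, the term $Z=k$ makes (1) vacuous once $\rho\ge(1+\varepsilon)\rho_*/\sqrt2$, even with $a=1$.

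**Theorem 3 (block model).** Let $\mathcal C$ consist of the $n$ cyclic intervals of length $k=o(n)$. Let $m\to\infty$ and fix $\varepsilon\in(0,1)$. If $D_k\le(1-\varepsilon)\ell$, then $R^*\to1$. If $D_k\ge(1+\varepsilon)\ell$, then $R^{\max}\to0$.

**Scope.** In regime (B) with $m\asymp h$, we find the sharp threshold for $R^*$ and $R^\pm$, but do not prove part 1 for $R^{\max}$. We make no claim about computational efficiency.

**Credit for the methods.** Truncating the second moment is Ingster's method (see [7]), and [1, §8] suggests it for this problem. Fractional moments are a standard tool for disordered systems [11]. Spread measures and planted second moments are combined in [12]. The test in Section 6 is a geometric relative of higher criticism [9, 10].

Throughout, we pass to subsequences freely. "With high probability" (whp) means with probability tending to one, uniformly over the alternatives under consideration.

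## 3. Proof of Theorem 1

Put $\bar L=E\,L_S$ and $\tilde L=E[L_S\mathbf 1_{W_S\le1}]$, averaging over $S$ only. Let $L$ be the likelihood ratio of the original problem, that is, $\bar L$ for $a=\infty$. Then $L\ge q\bar L\ge q\tilde L$, so
$$R^*=E_0\min(1,L)\ge qE_0\min(1,\tilde L).$$

Write $\Delta=\delta_1+\delta_2$, where
$$\delta_1=EE_0[L_S\mathbf 1_{W_S>1}],\qquad \delta_2=EE_0[L_SW_S\mathbf 1_{W_S\le1}].$$
Then $E_0\tilde L=1-\delta_1$. Integrating out the variables outside $S$ gives $E_0[L_{S'}\mid (X_i)_{i\in S}]=L_{S\cap S'}$. Likewise $E_0[L_SL_A^s]=M_{|A|}(s)$ for $A\subset S$. Hence
$$E_0\tilde L^2\le E_0\tilde L\bar L=EE_0\Big[L_S\mathbf 1_{W_S\le1}\sum_{A\subset S}\pi_S(A)L_A\Big]\le K+\delta_2.\tag{5}$$
Thus $E_0(\tilde L-1)^2\le K-1+2\Delta$. Now (2) follows from Cauchy–Schwarz and $\min(1,x)=(1+x-|1-x|)/2$.

The function $\min(1,x)$ is subadditive on $[0,\infty)$ and is at most $x^s$. This gives (3).

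For (4), direct integration shows that the $(1+s)$-th null moment of the likelihood ratio of $N(b,x)$ to $N(0,1)$ is
$$x^{-s/2}(1+s-sx)^{-1/2}\exp\frac{s(1+s)b^2}{2(1+s-sx)},$$
provided $1+s-sx>0$. Therefore
$$\int f_v^{1+s}d\gamma=e^{\Lambda_u(s)}\quad\text{when }|v|^2=mu^2.\tag{6}$$
Jensen's inequality gives $M_z(s)\le e^{z\Lambda_a(s)}$.

For $a=\infty$, $L_A$ is a centered Gaussian likelihood ratio. Its covariance has eigenvalues $1+\theta_z$ (once) and $1-\rho$ ($z-1$ times), so $M_z(s)=G_z(s)$. For finite $a$, use $\gamma_a\le\gamma/q$.

Another Gaussian integration gives
$$\int f_vf_{v'}d\gamma=(1-\rho^2)^{-m/2}\exp\Big(\xi_1\langle v,v'\rangle-\tfrac12\rho\xi_1(|v|^2+|v'|^2)\Big).\tag{7}$$
Let $U$ be uniform on the unit sphere of $\mathbb R^m$. Rotation invariance, sign symmetry and the concavity of $y\mapsto\log\cosh\sqrt y$ give
$$Ee^{xU_1}=E\prod_j\cosh(xU_j/\sqrt m)\le\cosh^m(x/m).$$
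Raise (7) to the power $z$, average over directions, and use $|v|^2+|v'|^2\ge2|v||v'|$. This yields
$$M_z(1)^{1/m}\le(1-\rho^2)^{-z/2}\max_{0\le x\le\xi_az}e^{-\rho x}\cosh x.$$
By convexity, the maximum is at an endpoint. At $x=0$ we have
$$(1-\rho^2)^{-z/2}=\cosh^z(\operatorname{artanh}\rho)\le\cosh^z\xi_a\le\cosh(\xi_az).$$
At $x=\xi_az$, use $(1-\rho^2)^{-1/2}\le e^{\rho\xi_a}$. This proves (4). ∎

## 4. Preliminary estimates

The function $D_z$ is convex in $t$ and in $z$, and vanishes at $t=0$ and at $z=1$. Also
$$D_z=\frac m2\Big[(z-1)(t-\rho)+\theta_z^2\int_0^1\frac{u\,du}{1+u\theta_z}\Big].$$
It follows that $D_z/t$ is nondecreasing in $t$, that $D_z/(z-1)^2$ is nonincreasing in $z$, and that
$$D_z\le zD_k/k\quad(z\le k),\qquad m\theta_z^2\le4(1+\theta_z)D_z.\tag{8}$$

The difference $\Lambda(s)-sI$ vanishes at $\rho=0$. Its derivative in $\rho$ is $\frac m2s^2(1-\rho)/(1+s\rho)^2$. Hence, with $m$ fixed,
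$$sI\le\Lambda(s)\le sI+\tfrac12m\rho s^2\le s(1+s)I,\qquad \partial\Lambda(s)/\partial I\ge s.\tag{9}$$
Moreover, $\Lambda(s)\sim s(1+s)I$ uniformly in $s$ as $\rho\to0$. Directly from the definition,
$$\Lambda_a(s)\le\Lambda(s)+s(a^2-1)m\rho.\tag{10}$$

**Lemma 4.** In regime (B), for large $n$, the zero $t_*$ exists and is unique, and $I_*=mt_*/2$ lies in $[h/2,h]$. For each $\varepsilon\in(0,1)$ there is a constant $\eta>0$ such that
$$F((1-\varepsilon)t_*)\le-\eta h,\qquad F((1+\varepsilon)t_*)\ge\eta h.$$

*Proof.* Fix $\kappa>0$ with $g\ge\kappa\ell\ge\kappa h$. By (9), $F$ is continuous and nondecreasing, and $\min(g,I-h)\le F\le2I-h$. So a zero exists, and every zero has $I\in[h/2,h]$.

At a zero, the minimizer satisfies $s\ge g/\ell\ge\kappa$. Thus (9) gives $F((1-\varepsilon)t_*)\le-\varepsilon\kappa h/2$.

At $(1+\varepsilon)t_*$, the expression being minimized is at least $\max(\varepsilon sI_*,\,g-s\ell)$. Treating $s\ge\kappa/2$ and $s<\kappa/2$ separately shows that this is at least $\varepsilon\kappa h/4$. These inequalities also give uniqueness. ∎

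The first three rows of the table follow by expanding $D_k$. In regime (B) with $m\gg h$, we have $\rho_*\to0$, so
$$I_*\sim\max_{0<s\le1}\frac{s\ell-g}{s(1+s)}.$$
This maximum is $(\sqrt{\ell+g}-\sqrt g)^2$ if $g\le\ell/3$, and $h/2$ otherwise. The last row follows from $F\le I+m/2-h$.

**Lemma 5.** Suppose $D_k\le(1-\varepsilon)kw$, where $w>0$ and $m+w\to\infty$. Along a subsequence, there are a constant $s\in(0,1)$ and a choice of $a$ with $q\to1$ such that
$$M_z(s)\le e^{(1-\varepsilon/2)swz}\qquad(1\le z\le k).$$

*Proof.* Suppose first that $\theta\le\Theta$ for a constant $\Theta$. Take $a=\infty$ and $s=\varepsilon/(8(1+\Theta))$. Expanding the logarithms in $G_z$ to second order and using (8),
$$\log M_z(s)\le sD_z+ms^2\theta_z^2\le(1+\varepsilon/2)sD_z\le(1-\varepsilon/2)swz.$$

Suppose next that $\theta\to\infty$. Then $k\to\infty$ and $D_k\sim kI$, so $I\le(1-\varepsilon+o(1))w$. Also $\rho\sqrt m\le\min(\sqrt m,2I/\sqrt m)=o(w)$. Choose $\omega\to\infty$ with $\omega\rho\sqrt m=o(w)$, and take $a^2=1+\omega/\sqrt m$. Then $q\to1$. With $s=\varepsilon/2$, (9) and (10) give
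$$\Lambda_a(s)\le s(1+s)I+o(w)\le(1-\varepsilon/2)sw.$$
Now apply (4). ∎

## 5. Below the threshold: Theorem 2, part 2

### Step 1: choosing the cutoff

We choose $a$ and $r$ so that $q\to1$, the right side of (3) tends to zero, and
$$\rho r\to0,\qquad m\rho^2r\to0.\tag{11}$$

Spreadness gives $\pi_S(A)\le(Ce^{-\ell})^{|A|}$. Suppose $M_z(s)\le e^{zy}$ for all $1\le z\le k$. Since $\binom kz\le(ek/z)^z$, the right side of (3) is then at most
$$\sum_{z\ge1}\big(eCk\,e^{y-s\ell}/r\big)^z.\tag{12}$$

*Regime (A).* Here $D_k\le(1-\varepsilon)k\ell$. Apply Lemma 5 with $w=\ell$, and take $r=ke^{-\varepsilon s\ell/4}$. Then (12) tends to zero.

By (8), $\theta^2\le(1+\theta)4k\ell/m$. Hence $\theta\le1+4k\ell/m\le e^{o(\ell)}$, and
$$\rho k\le2\theta\le e^{o(\ell)},\qquad m\rho^2k\le4m\theta^2/k\le16(1+\theta)\ell\le e^{o(\ell)}.\tag{13}$$
This gives (11).

*Regime (B).* Lemma 4 gives $m\rho\le2I\le2h$ and $F(t)\le-\eta h$. Let $s$ attain the minimum defining $F(t)$. Then $s>0$ and $ke^{\Lambda(s)-s\ell}\le me^{-\eta h}$.

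Take $a^2=1+h^{1/4}/\sqrt m$, so that $q\to1$. Since $\rho\sqrt m\le\sqrt{2h}$, (10) gives $\Lambda_a(s)\le\Lambda(s)+o(h)$. With $y=\Lambda_a(s)$ and $r=me^{-\eta h/2}$, the sum (12) tends to zero. Finally, $\rho r\le2he^{-\eta h/2}$ and $m\rho^2r\le4h^2e^{-\eta h/2}$, which gives (11).

### Step 2: small overlaps

Put $\lambda=k^2/n$. We claim that, if $c<\infty$,
$$\limsup K\le e^{C^2c^2/2}.\tag{14}$$
If $r<1$, then $K\le1$. So assume $r\ge1$, and put $\beta=m\rho^2/(1-\rho^2r^2)$. By (11), $\beta r\to0$ and $\lambda\sqrt\beta\to c$. For $1\le z\le r$,
$$\log G_z(1)=-\frac m2\big[\log(1-\theta_z^2)+(z-1)\log(1-\rho^2)\big]\le\beta z^2/2.$$
For $x>0$, spreadness gives
$$Ee^{xZ}=E\sum_{A\subset S\cap S'}(e^x-1)^{|A|}\le\exp\big(C\lambda(e^x-1)\big).$$

Fix $\delta>0$ and let $z_1=(Cc+\delta)/\sqrt\beta$. Then $z_1\to\infty$ and $\lim C\lambda/z_1<1$. Chernoff's bound with a small fixed $x$ gives $P(Z\ge z)\le e^{-c_1z}$ for all $z\ge z_1$, with a constant $c_1>0$. Therefore
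$$q^2K\le e^{(Cc+\delta)^2/2}+\sum_{z>z_1}e^{(\beta r/2-c_1)z}.$$
The sum tends to zero. Letting $\delta\downarrow0$ proves (14).

If $c=0$, then (2) and (14) give $R^*\to1$, and hence $R^{\max}\to1$.

We note that $c=0$ whenever $k^2=O(n)$. In (A) this follows from (13). In (B) it follows from $\rho\sqrt m\,\lambda\le2he^{-h/2}\sqrt\lambda$.

### Step 3: the limiting risk when $c>0$

Here $m\to\infty$, because $\rho\sqrt m\,\lambda\le m^{3/2}e^{-h}$. Also $k\to\infty$, by the preceding remark. So $b=\rho k(k-1)/n$ satisfies $b\sqrt m\to c$.

The vector $T=n^{-1/2}\sum_iX_i$ has law $\gamma$ under the null. Under any alternative in the definition of $R^{\max}$, it has law $N(0,(1+b')\mathrm{Id})$ with $b'\ge b$, and $b'=b$ under $P_S$. For finite $c'\le c$, reject when $|T|^2>m+c'\sqrt m/2$. The central limit theorem gives
$$\limsup R^{\max}\le2\Phi(-c'/\sqrt8).$$
This proves the required upper bound and settles $c=\infty$.

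Now let $c<\infty$ and $C=1$. The likelihood ratio $L_T=E_0[L\mid T]$ satisfies
$$\log L_T=-\frac m2\log(1+b)+\frac{b|T|^2}{2(1+b)}.$$
Under $P_0$, this converges in law to $\mathcal N\sim N(-c^2/4,c^2/2)$.

We have $E_0|L-\tilde L|\le2(1-q)+\Delta\to0$. So $\tilde L_T=E_0[\tilde L\mid T]$ converges in law to $e^{\mathcal N}$, and Fatou's lemma gives $\liminf E_0\tilde L_T^2\ge e^{c^2/2}$. By (5) and (14),
$$E_0(\tilde L-\tilde L_T)^2=E_0\tilde L^2-E_0\tilde L_T^2\to0.$$
Thus $E_0|L-L_T|\to0$, and $R^*\to E\min(1,e^{\mathcal N})=2\Phi(-c/\sqrt8)$.

### Step 4: unknown signs

Give the signs the uniform prior. This replaces $f_v$ by $(f_v+f_{-v})/2$, and the proofs of (2) and (3) are unchanged. By Jensen's inequality, the new moments satisfy $M_z^\pm(s)\le M_z(s)$. So Step 1 still applies.

Let $U_z$ be a sum of $z$ independent uniform signs, and let $V,V'$ be independent with law $\gamma$. By (7) and (11), uniformly in $1\le z\le r$,
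$$\begin{aligned}M^\pm_z(1)&\le q^{-2}(1-\rho^2)^{-mz/2}\,Ee^{\xi_1U_z\langle V,V'\rangle}=(1+o(1))\,E(1-\xi_1^2U_z^2)^{-m/2}\\&\le(1+o(1))\,Ee^{m\xi_1^2U_z^2}\le(1+o(1))(1-2m\xi_1^2z)^{-1/2}=1+o(1).\end{aligned}$$
So $K\le1+o(1)$ for this prior, and $R^\pm\to1$. ∎

## 6. Above the threshold: Theorem 2, part 1

All three risks are nonincreasing in $\rho$. For $R^{\max}$, the set of alternatives shrinks as $\rho$ grows. For the other two, one can lower $\rho$ by adding independent noise and rescaling. We may therefore assume $t=(1+\varepsilon)t_*$.

### 6.1 Regime (A)

Let $T_S=\log(dP_S/dP_0)$.

**Lemma 6.** Suppose $D_k\to\infty$ and $m+t\to\infty$. If all correlations within $S$ are at least $\rho$, then $T_S\ge(1-o(1))D_k$ whp.

*Proof.* Let $X_S$ be the $m\times k$ data matrix on $S$, and let $\Pi=\mathbf 1\mathbf 1^\top/k$. In Frobenius norm,
$$T_S=D_k+\frac{\theta}{2(1+\theta)}\|X_S\Pi\|^2-\frac{\rho}{2(1-\rho)}\|X_S(\mathrm{Id}-\Pi)\|^2.$$
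Let $\Sigma$ be the true covariance on $S$, and put $y=\sum_{i\ne j}(\sigma_{ij}-\rho)$, summing over $i,j\in S$. The mean of $T_S$ is $D_k+\Gamma$, where
$$\Gamma=\frac{m\rho y}{2(1+\theta)(1-\rho)}\ge0.$$
The first squared norm has standard deviation $\sqrt{2m}(1+\theta+y/k)$. The second has standard deviation
$$\sqrt{2m}\,\|(\mathrm{Id}-\Pi)\Sigma(\mathrm{Id}-\Pi)\|\le\sqrt{2m}\Big((1-\rho)\sqrt{k-1}+\sqrt{(1-\rho)y}\Big),$$
because $0\le\sigma_{ij}-\rho\le1-\rho$. Hence
$$\operatorname{sd}(T_S)\le\sqrt{2m}\,\theta+\sqrt{(1+\theta)\Gamma}+\sqrt{2/m}\,(1-\rho)\Gamma.$$

We claim that $1+\theta=o(D_k)$. This is clear if $\theta\le1$. If $\theta\ge1$, it follows from $D_k\ge\frac12(1-\log2)\,m\theta\max(1,t)$. Together with (8) and $m+t\to\infty$, the claim gives $\operatorname{sd}(T_S)=o(D_k+\Gamma)$. Chebyshev's inequality finishes the proof. ∎

Reject when $\max_{S\in\mathcal C}T_S>(1+\varepsilon/2)k\ell$. Since $E_0e^{T_S}=1$ and $|\mathcal C|\le e^{k(\ell+1)}$, the type I error tends to zero.

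We have $kmt/2\ge D_k\ge(1+\varepsilon)k\ell$, so Lemma 6 applies and $R^{\max}\to0$. For $R^\pm$, maximize also over sign changes of the variables in $S$. This costs a factor $2^k$ in the union bound, which is negligible because $\ell\to\infty$.

### 6.2 Regime (B): a counting test

By Lemma 4, we have $h/2\le I\le2h$ and $F(t)\ge\eta h$. Taking $s=0$ shows in particular that $g\ge\eta h$.

**Lemma 7.** Let $\mathcal B$ be a finite family of measurable subsets of $\mathbb R^m$, with $\log|\mathcal B|\le me^{o(h)}$ and $\gamma(B)\le p$ for all $B\in\mathcal B$. Suppose $N\le k$ and, for a constant $\eta'>0$,
$$\min\{N,\ N^2/(np)\}\ge me^{\eta'h}.\tag{15}$$
Suppose that under each alternative, whp some $B\in\mathcal B$ contains at least $N$ of the points $X_i$, $i\in S$. Reject when some $B\in\mathcal B$ contains more than $n\gamma(B)+N/2$ of all $n$ points. Then both error probabilities tend to zero.

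*Proof.* By Bernstein's inequality, the type I error is at most $|\mathcal B|\exp(-me^{\eta'h}/10)\to0$.

Under the alternative, choose the set $B$ as a function of $(X_i)_{i\in S}$. The number of other points in $B$ is conditionally $\mathrm{Bin}(n-k,\gamma(B))$. Its standard deviation is at most $\sqrt{np}=o(N)$. Its mean differs from $n\gamma(B)$ by at most $kp\le kN^2/(nm)\le Ne^{-h}$. So the total count is at least $n\gamma(B)+N-o(N)$ whp. ∎

We will check (15) using the following observation. Let $\Psi\ge\Lambda$ be differentiable on $[0,1]$. Let $s$ minimize $\Psi(s)-s\ell+g$, with minimum value $F_0\ge\eta h$. Put $x=\Psi'(s)$ and $J=sx-\Psi(s)$. The first-order conditions give
$$g-J=F_0+s(\ell-x)\ge\eta h,\qquad g-J+x-\ell=F_0+(1-s)(x-\ell)\ge\eta h.$$
Put $\delta=\eta/20$. It follows that (15) holds whenever
$$N\ge ke^{-J-\delta h-O(1)},\qquad p\le e^{-J-x+8\delta h}.\tag{16}$$

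Fix $S_1\subset S$ with $|S_1|\ge k/2$ on which all correlations are at least $\rho$. In the signed problem, take the larger sign class. Otherwise take $S_1=S$. We find the required $N$ points in $S_1$.

Since $t\asymp h/m$, three cases suffice. Only the third requires the correlations on $S_1$ to equal $\rho$.

### Case 1: $t\to0$

Take $\Psi(s)=s(1+s)I$, so that $J=s^2I$ and $J+x=(1+s)^2I$. Put $\mu=\sqrt{2I}\sim\sqrt{m\rho}$. Let $\mathcal B$ consist of the half-spaces
$$\{y:\langle y,w\rangle\ge(1+s-\delta)\mu\},$$
where $w$ ranges over a $(1/h)$-net of the unit sphere with at most $(1+2h)^m$ points. The Gaussian tail bound gives the bound on $p$ in (16).

Let $N_0=\lceil ke^{-J}/32\rceil$ and $N=N_0/2$. Since $ke^{-J}\to\infty$, eventually $N_0\le ke^{-J}/16$.

Write $X_i=\mathbf Gu_i$ for $i\in S_1$, where $\mathbf G$ is a standard Gaussian matrix and the $u_i$ are unit vectors with $\langle u_i,u_j\rangle=\sigma_{ij}$. For a deterministic unit vector $u$, put $r_i=\langle u_i,u\rangle$, and let $w$ be the net point closest to $\mathbf Gu/|\mathbf Gu|$. The vectors $\mathbf G(u_i-r_iu)$ are independent of $\mathbf Gu$. Hence
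$$\langle X_i,w\rangle=r_i\langle\mathbf Gu,w\rangle+\zeta_i,\qquad \langle\mathbf Gu,w\rangle=(1+o_P(1))\sqrt m,\tag{17}$$
where $(\zeta_i)$ is centered Gaussian with covariance $\sigma_{ij}-r_ir_j$.

Put $b=t^{1/4}$. There are two possibilities.

*(i) Some unit vector $u$ has $r_i\ge b$ for at least $N_0$ indices.* We have $b\sqrt m\gg\mu$, and $P(\zeta_i<-\mu)\to0$ uniformly in $i$. By (17) and Markov's inequality, whp at least $N$ of these points lie in the half-space indexed by $w$.

*(ii) No such vector exists.* Applying this to $u=u_i$ shows that each $i$ has $\sigma_{ij}\ge b$ for fewer than $N_0$ indices $j$.

Let $y$ be the point of least norm in the convex hull of the $u_i$. All inner products are at least $\rho$, so $|y|^2\ge\rho$. By minimality, $\langle u_i,y\rangle\ge|y|^2$. Thus the choice $u=y/|y|$ gives $r_i\ge\sqrt\rho$ for every $i\in S_1$.

The set $S_2=\{i\in S_1:r_i<b\}$ has at least $k/2-N_0\ge k/4$ elements. For $i\in S_2$, put $\zeta_i'=\zeta_i/\sqrt{1-r_i^2}$. Define $\tau\ge0$ by
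$$\Phi(-\tau)=8N_0/k\in[e^{-J}/4,\ e^{-J}/2].$$
Gaussian tail estimates give $\tau^2=2J+o(h)$, so $\tau=s\mu+o(\mu)$.

Let $H=\#\{i\in S_2:\zeta_i'\ge\tau\}$. Then $2N_0\le EH\le8N_0$. If $\sigma_{ij}<b$, the correlation of $\zeta_i'$ and $\zeta_j'$ is at most $2b$, so
$$P(\zeta_i'\ge\tau,\ \zeta_j'\ge\tau)\le P(\zeta_i'+\zeta_j'\ge2\tau)\le e^{-\tau^2/(1+2b)}=e^{-2J+o(h)}.$$
It follows that
$$EH^2\le N_0EH+k^2e^{-2J+o(h)}\le N_0^2e^{o(h)}.$$
The Paley–Zygmund inequality now gives $P(H\ge N_0)\ge e^{-o(h)}$.

Let $\Xi$ be the $N_0$-th largest of the $\zeta_i'$. We have shown that $P(\Xi\ge\tau)\ge e^{-o(h)}$. Each $\zeta_i'$ is a linear functional of norm one of a standard Gaussian vector, so $\Xi$ is a $1$-Lipschitz function of that vector. Gaussian concentration therefore gives first $E\Xi\ge\tau-o(\sqrt h)$, and then $\Xi\ge s\mu-o(\mu)$ whp.

By (17), whp at least $N_0$ points satisfy $\langle X_i,w\rangle\ge(1+s-o(1))\mu$. So Lemma 7 applies under both (i) and (ii).

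### Case 2: $t\to\infty$

Here $m=o(h)$. From $\eta h\le F\le I+m/2-h$ we get $I\ge(1+\eta/2)h$.

Put $d=t\sqrt{m(1-\rho)}$. Let $\mathcal B$ consist of the balls of radius $2d$ centered on a $d$-net of $\{|y|\le t\sqrt m\}$. We may take $\log|\mathcal B|\le m\log(1+2e^{t/2})=O(h)$. The unit ball has volume at most $(2\pi e/m)^{m/2}$, so we may take
$$p=(2\sqrt e\,t)^me^{-I}=e^{-I+o(h)}.$$
Then (15) holds with $N=k/4$.

Fix $j\in S_1$. For each $i\in S_1$, we have $E|X_i-X_j|^2\le2d^2/t^2$. By Markov's inequality, whp $|X_j|\le t\sqrt m$ and at least $k/4$ of these points lie within distance $d$ of $X_j$. Those points lie in a single ball of $\mathcal B$, so Lemma 7 applies.

### Case 3: $t\to t_0\in(0,\infty)$, with correlations equal to $\rho$ on $S_1$

Here $m\asymp h$. Take $\Psi=\Lambda$. This function is convex by (6), so $x\ge\Lambda'(0)=I$.

Let $v$ range over a $1$-net of the sphere of radius $\sqrt m$, with at most $(1+2\sqrt m)^m$ points. Let $\mathcal B$ consist of the sets $B_v=\{\log f_v\ge x-2\delta h\}$. By (6) and Markov's inequality, $\gamma(B_v)\le e^{-J-x+4\delta h}$.

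Under the probability measure $e^{-\Lambda(s)}f_v^{1+s}d\gamma$, the function $\log f_v$ has mean $x$ and variance $\Lambda''(s)=O(m)$. So this measure gives mass at least $1/2$ to $A_v=\{|\log f_v-x|\le\delta h\}$. Changing measure,
$$Q_v(A_v)\ge\tfrac12e^{-J-\delta h}.$$

Write $X_i=\sqrt\rho\,V+\sqrt{1-\rho}\,Y_i$ on $S_1$, and let $v$ be the net point closest to $V$. Then $|V-v|=O_P(1)$. Given $V$, the points $X_i'=\sqrt\rho\,v+\sqrt{1-\rho}\,Y_i$ are independent with law $Q_v$. Hence whp at least $N=ke^{-J-\delta h}/8$ of them lie in $A_v$.

Explicitly,
$$\log f_v(y)=I+\frac m2-\frac{|\sqrt\rho\,y-v|^2}{2(1-\rho)}.$$
Thus $|\sqrt\rho\,y-v|=O(\sqrt m)$ on $A_v$. Replacing $X_i'\in A_v$ by $X_i$ therefore changes $\log f_v$ by $O_P(\sqrt m)=o_P(h)$, uniformly in $i$. So whp the corresponding points $X_i$ all lie in $B_v$. Condition (16) holds, and Lemma 7 applies.

This completes the proof of Theorem 2. ∎

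## 7. Proof of Theorem 3

*Lower bound.* Apply Lemma 5 with $w=\ell/k$. It gives a constant $s>0$ with $M_k(s)\le e^{(1-\varepsilon/2)s\ell}$ and $q\to1$. Use Theorem 1 with $r=0$, so that $K\le1$.

Fewer than $2k$ intervals meet $S$, and each meets it in an initial or final segment of $S$. Thus $W_S\le2e^{-\ell}\max_AL_A$, where $A$ ranges over these two nested chains of segments.

Along either chain, $L_A$ is a $P_0$-martingale ending at $L_S$. Let $\mathcal E$ be the event that its maximum exceeds $y$. Doob's inequality gives $P_0(\mathcal E)\le M_k(s)y^{-1-s}$. Hölder's inequality then gives $E_0[L_S\mathbf 1_{\mathcal E}]\le M_k(s)y^{-s}$. With $y=e^{(1-\varepsilon/4)\ell}$, we obtain
$$\Delta\le2e^{-\varepsilon\ell/4}+2e^{-\varepsilon s\ell/4}\to0.$$
By (2), $R^*\to1$.

*Upper bound.* Fix $\delta\in(0,1/2)$ with $(1-2\delta)^2(1+\varepsilon)\ge1+\varepsilon/2$. Put $j=\lfloor\delta k\rfloor$ and $k'=k-j$. Consider the cyclic intervals of length $k'$ starting at $1,\ j+2,\ 2j+3,\dots$. There are at most $2e^\ell/\delta$ of them, and every $S\in\mathcal C$ contains one.

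Since $D_z/(z-1)^2$ is nonincreasing,
$$D_{k'}\ge(1-2\delta)^2D_k\ge(1+\varepsilon/2)\ell.$$
Reject when $T_A>(1+\varepsilon/4)\ell$ for one of these intervals $A$. The type I error is at most $2e^{-\varepsilon\ell/4}/\delta$. The type II error tends to zero by Lemma 6, applied with $k'$ in place of $k$. ∎
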